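\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{A Simple Garden-Hose Protocol for Distributed Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Klauck and Podder that Distributed Majority has garden-hose complexity $O(n\log^3 n)$. The earlier proof adapts an approximate divider of Sinha and Thathachar, built from counters modulo primes. We count modulo consecutive integers instead, and the divider is replaced by one partial fraction identity and a telescoping sum. The proof covers the Majority of arbitrary functions, threshold functions with polynomially bounded weights, and permutation branching programs. A small variation improves the bound by a factor of $\log\log n\cdot\log\log\log n$.
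\end{abstract}

\section{Introduction}

\subsection{Background: The Problem}

The garden-hose model was introduced by Buhrman et al.~\cite{BFSS} to study attacks on position-based quantum cryptography. Two players share a number of pipes, and each joins some pipe ends in pairs according to a private input. Water is then poured in, and the side on which it comes out is the result of the computation. The least number of pipes that suffices for a function $f$ is denoted by $GH(f)$.

For the Distributed Majority function, which tests whether $\sum_{i=1}^n x_iy_i\ge n/2$, a running count gives a protocol with $O(n^2)$ pipes. Klauck and Podder \cite{KP} refuted the conjecture that this is optimal by proving
\[
GH(DMAJ)=O(n\log^3 n).
\]
Their proof, of which we know no later simplification, has the following parts.
\begin{itemize}
\item It imports the main technical result of Sinha and Thathachar \cite{ST} in modified form \cite[Fact 2]{KP}. By this result, counters modulo a power of two and suitable primes can be wired together so that the node reached locates the sum in one of several overlapping intervals.
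\item It iterates this divider on shrinking intervals and makes the result a permutation branching program.
\item It converts protocols to a normal form with one spilling pipe per side, and uses the normal form to simulate the program.
\end{itemize}

\subsection{Our Results}

We prove the same bound from first principles. Let $D=2\sum x_iy_i-n$, so that the task is to decide whether $D\ge0$. Think of a counter with value $a$ modulo $q$ as the point $a/q$ on a circle of circumference 1. Adding $bD$ to the counter rotates the point by $bD/q$. Raising the modulus from $q$ to $q+1$, \emph{without touching the counter}, moves the point by less than $1/q$. So a single counter that runs through the moduli $6k,6k+1,\ldots,7k$ can rotate by $D\sum_j b_j/(6k+j)$, for any integers $b_j$, with error below $1/6$. If the $b_j$ are alternating binomial coefficients, this sum is positive and exponentially small in $k$. With $k=\lceil\log n\rceil$ we can therefore rotate by a tiny multiple of $D$, and keep doubling the multiple until the sign of $D$ shows.

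This argument uses no primes, no Chinese remaindering, no wiring between counters and no normal form for protocols. It gives the bound for Distributed Majority and the general composition bound of \cite{KP} (Corollary~\ref{cor:maj}), as special cases of a statement on weighted thresholds (Theorem~\ref{thm:main}).

We then add three things that the main proof does not need. We recover the permutation branching program bound of \cite{KP}. We show that the bound $O(n\log^3 n/(\log\log n\log\log\log n))$, proved in \cite{ST} for ordinary branching programs, holds for Distributed Majority in the garden-hose model. Finally, we shorten the proof of the non-deterministic lower bound of \cite{KP}.

Several ideas come from earlier work. The plan of chaining small modular counters and repeating over logarithmically many scales is due to Sinha and Thathachar \cite{ST}. Finding a sign from a rescaled, approximate sum of fractions is a known technique for residue number systems \cite{HP,BEPP}. The identity we use is classical, and has served to bound least common multiples \cite{Nair,Farhi}. Erasing information by running a copy backwards goes back to Bennett \cite{Bennett}, and is the basis of the simulation in \cite{KP}. Our Lemma~\ref{lem:perm} is a one-step form of that simulation; Speelman \cite{Speelman} gave such a form for XOR. Our contribution is the counter with consecutive moduli (Lemma~\ref{lem:rot}) and the short analysis that it allows.

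\subsection{Organization}

The main proof consists of Lemma~\ref{lem:perm}, Lemma~\ref{lem:rot} and Theorem~\ref{thm:main}. The theorem is proved in Section~\ref{sec:maj}, and the two lemmas at the start of the appendix. The rest of the appendix proves the additional results of Section~\ref{sec:further}.

\section{Preliminaries}

Logarithms are binary, and $[w]=\{0,\ldots,w-1\}$.

\subsection{Definition of the Model}

In a garden-hose protocol of size $s$ there are $s$ pipes, each with one end on Alice's side and one on Bob's. Alice also has a tap. Given $x$, she places hoses that form a matching on her pipe ends and the tap. Given $y$, Bob places hoses that form a matching on his pipe ends. Unmatched ends are \emph{open}. Water from the tap follows a unique path until it spills from an open end (or from the tap, if that is unmatched). The output is 0 if this happens on Alice's side and 1 otherwise. $GH(f)$ is the smallest size of a protocol with output $f(x,y)$ on all inputs.

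\subsection{Threshold Functions}

\begin{definition}\label{def:thr}
Let $\gamma_1,\ldots,\gamma_n,\tau$ be integers and $D(z)=\sum_i\gamma_iz_i-\tau$ for $z\in\{0,1\}^n$. The threshold function $T$ is given by $T(z)=1$ iff $D(z)\ge0$. It has \emph{range} $W$ if $W\geq2$ and $|D(z)|\le W$ for all $z$.
\end{definition}

For $n\ge2$, the Majority function $MAJ$ is the case $\gamma_i=2$, $\tau=n$, with range $n$. Distributed Majority is $DMAJ(x,y)=MAJ(x_1y_1,\ldots,x_ny_n)$.

\section{Permutations in the Garden-Hose Model}

\begin{definition}
A \emph{box} of width $w$ is a set of pipes, on which Alice and Bob place hoses depending on $x$ and $y$ respectively. On Alice's side $2w$ distinct open ends, which may depend on $x$, are designated as inlets $a\in[w]$ and outlets $a\in[w]$. The box computes a permutation $\sigma$ of $[w]$, which may depend on $x$ and $y$, if water entering at inlet $a$ leaves at outlet $\sigma(a)$ for every $a$.
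\end{definition}

Alice can compose boxes by joining the outlets of one to the inlets of the next, and she can apply a fixed permutation by renumbering outlets. Neither costs any pipes. Note also that water entering at outlet $\sigma(a)$ leaves at inlet $a$.

\begin{lemma}\label{lem:perm}
For every Boolean function $f$ and every fixed permutation $\pi$ of $[w]$, a box with $2w(GH(f)+2)$ pipes computes $\pi^{f(x,y)}$.
\end{lemma}

The water runs forwards through one copy of a protocol for $f$ and backwards through another. The player on whose side it would have spilled chooses the second copy.

\section{The Distributed Majority Function}\label{sec:maj}

Fix a threshold function $T$ of range $W$ and Boolean functions $f_1,\ldots,f_n$ of $(x,y)$. We write $D$ for $D(f_1(x,y),\ldots,f_n(x,y))$, and set
\[
C=\sum_{i=1}^n(GH(f_i)+2),\quad k=\lceil\log W\rceil,\quad m=6k,\quad w=m+k,\quad N=\frac{m(m+1)\cdots(m+k)}{k!}.
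\]
Since $(m+j)/j\ge2$ for $1\le j\le k$, we have $N\ge m2^k\ge6W$.

\begin{lemma}\label{lem:rot}
For every integer $c$ there is a box of width $w$ with $2w(k+1)C$ pipes that computes a permutation $\rho$ such that, on every input,
\[
\frac{\rho(0)}{w}\equiv\frac{cD}{N}-e\pmod 1\qquad\text{for some }0\le e<\frac16 .
\]
\end{lemma}

The box is the counter from the introduction, with moduli $m,m+1,\ldots,w$. We now use it to find the sign of $D$.

\begin{theorem}\label{thm:main}
$GH(T(f_1,\ldots,f_n))=O(C\log^3W)$.
\end{theorem}

\begin{proof}
As $N\ge6W$, there is an integer $c$ with $\frac1{6W}\le\frac cN<\frac1{3W}$. Let $\alpha_r=2^rc/N$. The protocol has rounds $r=0,\ldots,k$. Round $r$ uses two copies $B_r,B_r'$ of the box that Lemma~\ref{lem:rot} provides for the integer $2^rc$, and the water enters it at inlet 0 of $B_r$. The tap feeds round 0.

For each outlet $a$ of $B_r$, let $u\in[-\frac12,\frac12)$ be congruent to $a/w$ modulo 1. Alice treats the outlet as follows.
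\begin{itemize}
\item If $u\ge0$, she \emph{accepts}: she joins it to a new pipe, which Bob leaves open.
\item If $u\le-\frac16$, she \emph{rejects}: she leaves it open.
\item Otherwise she \emph{continues}: she joins it to outlet $a$ of $B_r'$.
\end{itemize}
In the last case the water retraces its path in $B_r'$ and leaves at inlet 0, whatever $a$ was. Alice sends it from there into round $r+1$, or accepts if $r=k$. The number of pipes is at most $(k+1)\bigl(4w(k+1)C+w\bigr)+1=O(k^3C)$.

We show by induction that $|\alpha_rD|<\frac13$ whenever the water enters round $r$. For $r=0$ this holds by the choice of $c$. If it holds for $r$, then $\alpha_rD-e$ lies in $(-\frac12,\frac13)$. So for the outlet that the water reaches, the congruence of Lemma~\ref{lem:rot} is an equality:
\[
\alpha_rD=u+e,\qquad 0\le e<\tfrac16 .
\]
Hence $D\ge0$ if Alice accepts, and $D<0$ if she rejects. If she continues, then $|\alpha_rD|<\frac16$, and doubling gives the claim for the next round. Finally, $\alpha_k\ge\frac16$, so continuing in round $k$ means that $|D|<1$. Then $D=0$, and accepting is correct.
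\end{proof}

\begin{corollary}[\cite{KP}]\label{cor:maj}
For $n\ge2$ we have $GH(MAJ(f_1,\ldots,f_n))=O\bigl(\sum_iGH(f_i)\cdot\log^3n\bigr)$. In particular, $GH(DMAJ)=O(n\log^3n)$.
\end{corollary}

\begin{proof}
Take $W=n$. Functions with $GH(f_i)=0$ are identically 0 and can be dropped from $D$, after which $C\le3\sum_i GH(f_i)$. (If none remain, the Majority is 0 and needs no pipes.) For $f_i=x_iy_i$ two pipes suffice: Alice joins the tap to the first iff $x_i=1$, and Bob joins the first to the second iff $y_i=0$.
\end{proof}

\section{Further Results}\label{sec:further}

\subsection{Permutation Branching Programs}

A (strict) permutation branching program is a sequence of instructions, each of which reads one variable and accordingly applies one of two permutations to a set of states. From a fixed start state it must end in a designated accepting or a designated rejecting state. Its width is the number of states, its length is the number of instructions, and its size is their product. Our protocol is almost such a program already, which gives \cite[Lemma 15]{KP}.

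\begin{theorem}\label{thm:pbp}
A threshold function of range $W$ on $n$ variables has a strict permutation branching program of width $O(\log W)$ and length $O(n\log^2W)$. For Majority the size is $O(n\log^3n)$.
\end{theorem}

\subsection{A Smaller Protocol}

With prime moduli, as in \cite{ST}, we need fewer counters. This reduces the error, so each round can scale by more than a factor of 2.

\begin{theorem}\label{thm:primes}
For sufficiently large $W$,
\[
GH(T(f_1,\ldots,f_n))=O\left(\frac{C\log^3W}{\log\log W\,\log\log\log W}\right).
\]
In particular, $GH(DMAJ)=O(n\log^3n/(\log\log n\log\log\log n))$.
\end{theorem}

\subsection{The Non-deterministic Lower Bound}

Let $N(f)$ be the least communication of a non-deterministic protocol in which, on every input, some guess leads to the output $f(x,y)$ and no guess leads to the opposite output. The players may also give up.

\begin{theorem}[\cite{KP}]\label{thm:ncc}
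$GH(f)\ge N(f)-1$.
\end{theorem}

The witness is the set of wet pipes, as in \cite{KP}. We only observe that its soundness does not require decomposing a guessed set into a path and cycles.

\section{Open Problems}

\begin{itemize}
\item Each round of our protocol uses $O(n\log^2n)$ pipes. Can the rounds share their counters, so that $O(n\log^2n)$ pipes suffice in total?
\item Is the garden-hose complexity of Distributed Majority super-linear?
\end{itemize}

\section{Appendix}

\subsection{A Controlled Permutation}

\begin{proof}[Proof of Lemma \ref{lem:perm}]
Take an optimal protocol for $f$. We can assume that the tap is always connected by adding two pipes that Bob joins, and that Alice uses whenever she would leave the tap unmatched.

Make $2w$ copies $U_a,L_a$ ($a\in[w]$) of this protocol, without their taps. The ends of $U_a$ and $L_a$ that would be joined to the tap are inlet $a$ and outlet $a$, respectively. Alice joins each of her other open ends in $U_a$ to the same end in $L_a$. Bob joins each of his open ends in $U_a$ to the same end in $L_{\pi(a)}$. No end receives two hoses, because $\pi$ is a permutation.

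Water entering at inlet $a$ follows the path of the protocol in $U_a$. Where it would have spilled, it crosses to the same end of $L_a$ if $f(x,y)=0$, and of $L_{\pi(a)}$ if $f(x,y)=1$. It then follows the same path backwards to the outlet of that copy.
\end{proof}

\subsection{Counting Modulo Consecutive Integers}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
The rational function $k!/(X(X+1)\cdots(X+k))$ has residue $(-1)^j\binom kj$ at $X=-j$. Evaluating its partial fraction expansion at $X=m$ and multiplying by $c$ gives
\begin{equation}\label{eq:pf}
\frac cN=\sum_{j=0}^k\frac{b_j}{q_j},\qquad\text{where } q_j=m+j\text{ and } b_j=(-1)^j\binom kj c .
\end{equation}
Let $R_j$ be the permutation of $[w]$ that adds 1 modulo $q_j$ on $[q_j]$ and fixes the other points. Define
\[
\rho=R_k^{b_kD}\circ\cdots\circ R_1^{b_1D}\circ R_0^{b_0D}.
\]
The factor $R_j^{b_jD}$ is the product of the fixed permutation $R_j^{-b_j\tau}$ and the $n$ permutations $(R_j^{b_j\gamma_i})^{f_i(x,y)}$. By Lemma~\ref{lem:perm} it costs $2wC$ pipes, so $\rho$ costs $2w(k+1)C$ pipes.

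Let $a_j$ be the image of 0 after the factor $R_j^{b_jD}$ has been applied. Then $a_0=b_0D\bmod q_0$, and since the moduli increase, $a_j=(a_{j-1}+b_jD)\bmod q_j$ for $j\ge1$. Dividing by $q_j=q_{j-1}+1$ we get
\[
\frac{a_j}{q_j}\equiv\frac{a_{j-1}}{q_{j-1}}+\frac{b_jD}{q_j}-e_j\pmod1,\qquad\text{where } 0\le e_j=\frac{a_{j-1}}{q_{j-1}q_j}<\frac1m .
\]
Sum over $j=1,\ldots,k$ and use (\ref{eq:pf}). This gives $\rho(0)/w=a_k/q_k\equiv cD/N-e \pmod 1$, with $0\le e=\sum_je_j<k/m=1/6$.
\end{proof}

\subsection{The Branching Program}

\begin{proof}[Proof of Theorem \ref{thm:pbp}]
Let $\rho_r$ be the permutation used in round $r$ of Theorem~\ref{thm:main}, with variables $z_i$ in place of the $f_i$. Both $\rho_r$ and $\rho_r^{-1}$ are products of $n(k+1)$ instructions on $[w]$, since fixed permutations can be absorbed into adjacent instructions. Let $v(a)\in\{\mathtt{acc},\mathtt{rej},\mathtt{cont}\}$ be Alice's decision at outlet $a$.

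The states are the pairs in $[w]\times\{\mathtt{acc},\mathtt{rej},\mathtt{cont}\}$, together with two parking states for each round. The start state is $(0,\mathtt{cont})$. Round $r$ has four steps, each of which fixes the states it does not mention.
\begin{enumerate}
\item Apply $\rho_r$ to the first coordinate of each pair.
\item Exchange $(a,\mathtt{cont})$ with $(a,v(a))$ for every $a$.
\item Apply $\rho_r^{-1}$ to the first coordinate of each pair.
\item Exchange $(0,\mathtt{acc})$ and $(0,\mathtt{rej})$ with the two parking states of round $r$.
\end{enumerate}
Steps 1--3 take $(0,\mathtt{cont})$ to $(0,v(\rho_r(0)))$. So the program ends in a parking state that records the first decision to accept or reject, or in $(0,\mathtt{cont})$ if there is none. By the proof of Theorem~\ref{thm:main}, the final state determines $T(z)$.

To obtain a single accepting and a single rejecting state, attach a bit to the state, initially 0. Run the program, flip the bit on those states that indicate $T(z)=1$, and run the program backwards. We end in the start state, with the bit equal to $T(z)$. The width is $2(3w+2k+2)$ and the length is $4n(k+1)^2$.
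\end{proof}

\subsection{Prime Moduli}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Now let $m=\lceil K\log W\rceil$ and $k=\lceil\log(6W)/\log m\rceil$. By Chebyshev's estimates, $[m,2m]$ contains $\Omega(m/\log m)$ primes. So for a large enough constant $K$ it contains primes $q_0<\cdots<q_k$. Put $w=q_k$ and $N=q_0\cdots q_k\ge6W$. The numbers $N/q_j$ have greatest common divisor 1, so for every integer $c$ there are integers $b_j$ with $c/N=\sum_jb_j/q_j$.

Build $\rho$ as in Lemma~\ref{lem:rot}, but before each factor $R_j^{b_jD}$ with $j\ge1$ insert a fixed permutation of $[w]$ that extends the injection $a\mapsto\lfloor aq_j/q_{j-1}\rfloor$ from $[q_{j-1}]$ to $[q_j]$. This lowers the represented fraction by some $e_j\in[0,1/m)$. Hence the lemma holds with $0\le e<\varepsilon$, where $\varepsilon=k/m=O(1/\log\log W)$. For large $W$ we have $\varepsilon\le\frac16$.

In the proof of Theorem~\ref{thm:main}, reject when $u\le-\varepsilon$, and take $\alpha_r=\lambda^rc/N$ with $\lambda=\lfloor1/(3\varepsilon)\rfloor\ge2$. All decisions remain correct. Continuing now implies $|\alpha_rD|<\varepsilon$, and so $|\alpha_{r+1}D|<\frac13$. The last round is $r=\lceil\log W/\log\lambda\rceil$, where $\alpha_r\ge\frac16\ge\varepsilon$ and continuing again forces $D=0$. There are $O(\log W/\log\log\log W)$ rounds, each with $O(wkC)=O(C\log^2W/\log\log W)$ pipes.
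\end{proof}

\subsection{Guessing the Wet Pipes}

\begin{proof}[Proof of Theorem \ref{thm:ncc}]
Fix a protocol for $f$ with $s$ pipes. A set $S$ of pipes passes Alice's test if none of her hoses leaves $S\cup\{\text{tap}\}$ and, when $|S|$ is odd, all of $S\cup\{\text{tap}\}$ is matched on her side. It passes Bob's test if none of his hoses leaves $S$ and, when $|S|$ is even, all of $S$ is matched on his side.

Alice guesses a set that passes her test and sends it, using $s$ bits. Bob replies with one bit, saying whether it passes his test. If so they output $|S|\bmod2$, and otherwise they give up. The set of pipes that carry water passes both tests. Conversely, if $S$ passes both, the water never leaves $S$. It cannot spill on Alice's side when $|S|$ is odd, nor on Bob's side when $|S|$ is even. So the output is $f(x,y)$.
\end{proof}

\end{document}
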